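\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\irr}{\operatorname{irr}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Degree of irrationality of powers of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee proved that a product of two elliptic curves has degree of irrationality \(3\). This gives the bound \(3^{n/2}\) for a product of an even number \(n\) of elliptic curves. We improve this bound exponentially for the powers of an arbitrary complex elliptic curve \(E\): we show that \(\irr(E^4)\le 8\), that \(\irr(E^8)\le 24\), and that \(\irr(E^n)\le 24^{\lceil n/8\rceil}\) for all \(n\). The maps come from pencils of curves of genus one. We also prove that the growth rate \(24^{1/8}\) is the best one obtainable from a fibration of a moduli space \(M_{1,n+1}\) by rational curves.
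\end{abstract}

\maketitle

\section{Introduction}

The \emph{degree of irrationality} \(\irr(X)\) of an irreducible variety \(X\) of dimension \(n\) is the least degree of a dominant rational map \(X\dashrightarrow\PP^n\). Taking products of maps shows that
\begin{equation}\label{submult}
\irr(X\times X')\le\irr(X)\irr(X').
\end{equation}
Alzati and Pirola \cite{AP} proved that every abelian variety \(A\) satisfies
\begin{equation}\label{lower}
\irr(A)\ge\dim A+1.
\end{equation}

Lee \cite{Lee} showed that \(\irr(E\times F)=3\) for all elliptic curves \(E\) and \(F\), extending examples of Yoshihara \cite{Yosh}. Huang, Jiang, and Yang \cite{HJY} obtained this independently, and determined the degree of irrationality of every abelian surface. Grouping the factors in pairs, one finds that a product of \(n\) elliptic curves has degree of irrationality at most \(3^{n/2}\) for even \(n\), and at most \(2\cdot3^{(n-1)/2}\) for odd \(n\). To our knowledge, this was the best bound available for the powers of a general elliptic curve. It equals \(9\) for \(E^4\) and \(81\) for \(E^8\). Our main result is the following.

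\begin{Thm}\label{main}
For every complex elliptic curve \(E\),
\[
\irr(E^4)\le 8,\qquad \irr(E^8)\le 24,\qquad
\irr(E^n)\le 24^{\lceil n/8\rceil}\quad\text{for all } n\ge1.
\]
\end{Thm}

The growth rate thus drops from \(\sqrt3=1.732\ldots\) to \(24^{1/8}=1.487\ldots\). By \eqref{submult}, arbitrary elliptic curves \(E_1,\dots,E_s\) satisfy
\[
\irr(E_1^{n_1}\times\dots\times E_s^{n_s})\le 24^{\lceil n_1/8\rceil+\dots+\lceil n_s/8\rceil}.
\]
In particular, Lee's value \(3\) is never the asymptotic one: for every pair \(E,F\),
\[
\lim_{m\to\infty}\irr\bigl((E\times F)^m\bigr)^{1/m}\le 24^{1/4}<2.22.
\]
The limit exists by \eqref{submult}.

Earlier improvements of the rate \(\sqrt3\) use the extra automorphisms of two special curves. If \(j(E)=1728\), then \(E^3/\mu_4\) is rational \cite{COT,CT}, so \(\irr(E^3)=4\) \cite[Remark~1.3]{HJY}. This gives the rate \(4^{1/3}=1.587\ldots\), which Theorem~\ref{main} also improves. If \(j(E)=0\), Mellit \cite{Mel} derived the rationality of \(E^5/\mu_6\) from conjectural curve counts; for this one curve, that would give the smaller rate \(6^{1/5}\). For upper bounds on Jacobians and Prym varieties, see \cite{MR}.

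Here is the idea of the proof. Embed \(E\) as a plane cubic, and send eight points of \(E\) to the projective equivalence class of the configuration that they form. This map is invariant under simultaneous translation by \(E[3]\), and \(E^8/E[3]\) is again isomorphic to \(E^8\). The cubic forms through eight general points make up a two-dimensional vector space. A fiber of the induced map is cut out in this space by fixing the two Aronhold invariants, so it has at most \(4\cdot6=24\) points. The geometry behind the map is classical. It underlies the description of del Pezzo surfaces with an anticanonical curve \cite{Loo,Mer}, and Belorousski's proof that the moduli space \(M_{1,n}\) of \(n\)-pointed curves of genus one is rational for \(n\le10\) \cite{Bel}. We have not seen it applied to the degree of irrationality.

As \(E\) varies, these maps fit together to a fibration of \(M_{1,9}\) by rational curves. Our second result says that no construction of this kind does better, in any dimension.

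\begin{Thm}\label{optimal}
Let \(\Phi\colon M_{1,n+1}\dashrightarrow\PP^n\), \(n\ge1\), be a dominant rational map whose general fiber is a rational curve on which \(j\) is nonconstant. For general \(E\), let \(d\) be the degree of
\[
E^n\dashrightarrow\PP^n,\qquad (z_1,\dots,z_n)\longmapsto\Phi(E;0,z_1,\dots,z_n).
\]
Then \(n\le9\) and \(d\ge24^{n/8}\). Equality is possible if and only if \(n=8\).
\end{Thm}

Theorem~\ref{optimal} is not a lower bound for \(\irr(E^n)\) itself. We do not determine this number, and we do not prove that it grows exponentially. We also do not improve Lee's bound for products of pairwise non-isogenous curves.

Section~2 gives an explicit map of degree at most \(8\) from \(E^4\). Section~3 contains the proofs of both theorems, and shows that our maps are not Galois when \(E\) has no complex multiplication. All varieties are complex.

\section{Example}

We begin with \(E^4\), where the mechanism can be seen in coordinates. Every elliptic curve has an equation
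\[
E:\quad y^2=x^3+ax^2+bx,\qquad b(a^2-4b)\ne0.
\]
Let \(P_i=(x_i,y_i)\), \(0\le i\le3\), be general points of \(E\). For \(i=1,2,3\), the line through \(P_0\) and \(P_i\) meets the axis \(x=0\) at height
\[
\nu_i=\frac{x_iy_0-x_0y_i}{x_i-x_0}.
\]

\begin{Prop}\label{four}
The rational map
\[
f\colon E^4\dashrightarrow\PP^2\times\PP^2,\qquad
(P_0,P_1,P_2,P_3)\longmapsto\bigl([x_1:x_2:x_3],[\nu_1:\nu_2:\nu_3]\bigr)
\]
is dominant of degree at most \(8\).
\end{Prop}

\begin{proof}
We restrict \(f\) to the open set on which all \(P_i\) are affine points and \(x_0\), \(x_i\), \(x_i-x_0\), \(\nu_i\) are nonzero for \(i=1,2,3\).

The line through \(P_0\) and \((0,\nu)\) is \(y=mx+\nu\), with \(m=(y_0-\nu)/x_0\). The monic cubic polynomial \(x^3+ax^2+bx-(mx+\nu)^2\) vanishes at \(x_0\). Comparing constant and linear coefficients, we obtain
\begin{equation}\label{factor}
x_0^2\bigl(x^3+ax^2+bx-(mx+\nu)^2\bigr)=(x-x_0)R(x,\nu),
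\end{equation}
where
\[
R(x,\nu)=x_0^2x^2-bx_0x+x_0\nu^2-x\nu^2+2y_0x\nu.
\]
Hence \(R(x_i,\nu_i)=0\) for \(i=1,2,3\). For \(s,t\in\C^*\), we have
\[
\frac{R(sX,tN)}{x_0st}=R_c(X,N):=c_1X^2+c_2X+c_3N^2+c_4XN^2+c_5XN,
\]
with
\[
c=\Bigl(\frac{x_0s}{t},\,-\frac bt,\,\frac ts,\,-\frac t{x_0},\,\frac{2y_0}{x_0}\Bigr).
\]
Put
\[
A(c)=\tfrac14c_5^2-c_1c_3-c_2c_4,\qquad B(c)=c_1c_2c_3c_4.
\]
Since \(c_1c_3=x_0\) and \(c_2c_4=b/x_0\), the vector \(c\) lies on the threefold
\[
G=\{c\in\C^5\mid A(c)=a,\ B(c)=b\}.
\]
The assignment \((P_0,s,t)\mapsto c\) is an isomorphism from \((E\setminus\{0,(0,0)\})\times(\C^*)^2\) onto \(G\). Its inverse is
\[
x_0=c_1c_3,\qquad y_0=\tfrac12c_5x_0,\qquad t=-b/c_2,\qquad s=t/c_3.
\]

For \((X,N)\in\C^3\times\C^3\), consider the linear subspace
\[
\Pi=\{c\in\C^5\mid R_c(X_i,N_i)=0\text{ for }i=1,2,3\}.
\]
We claim that for general \((X,N)\), the fiber of \(f\) over \(([X],[N])\) is in bijection with \(\Pi\cap G\). A point of the fiber determines \(s,t\) by \(x_i=sX_i\) and \(\nu_i=tN_i\), and hence a point of \(\Pi\cap G\). Conversely, \(c\in\Pi\cap G\) determines \(P_0,s,t\), and then \(x_i\) and \(\nu_i\). Let \(P_i\) be the point with abscissa \(x_i\) on the line through \(P_0\) and \((0,\nu_i)\). It lies on \(E\) by \eqref{factor}. This inverts the first construction, provided that \(x_i\ne x_0\) for \(i=1,2,3\).

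Suppose that \(x_i=x_0\) for some \(i\). Then
\[
0=R(x_0,\nu_i)=x_0^2(x_0^2-b)+2x_0y_0\nu_i.
\]
We have \(y_0\ne0\), since otherwise \(x_0^2=b\) and \(x_0\) is a double root of \(x^2+ax+b\). So \((X_i,N_i)\) is determined by \(c\), while the other two pairs lie on the curve \(R_c=0\). Such \((X,N)\) form a set of dimension at most \(3+2<6\). This proves the claim.

It remains to count \(\Pi\cap G\). Consider the following open condition on \((X,N)\): the space \(\Pi\) has dimension \(2\), and \(A,B\) have no common zero on \(\Pi\setminus\{0\}\). It holds when the pairs \((X_i,N_i)\) are \((1,1)\), \((1,-1)\), \((2,1)\). Indeed, in that case
\[
\Pi=\{(c_1,\,c_2,\,2c_1,\,-3c_1-c_2,\,0)\},
\]
and \(A=B=0\) forces \(c_1c_3=c_2c_4=0\), hence \(c=0\). So the condition holds for general \((X,N)\). The forms \(A\) and \(B\) then define a finite surjective morphism \(\Pi\to\C^2\) of degree \(2\cdot4=8\). Its fiber \(\Pi\cap G\) over \((a,b)\) is nonempty and has at most \(8\) points.
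\end{proof}

\section{Proof of the theorems}

Let \(V\) be the ten-dimensional space of ternary cubic forms, and put
\[
F_{a,b}=y^2z-x^3-axz^2-bz^3.
\]
We use the following classical facts; see \cite[\S10.3]{Dol}. The \(\mathrm{SL}_3\)-invariant polynomials on \(V\) are generated by the Aronhold invariants \(S\) and \(T\), of degrees \(4\) and \(6\). They can be normalized so that \(S(F_{a,b})=a\) and \(T(F_{a,b})=b\). A cubic is smooth if and only if \(4S^3+27T^2\ne0\). If its only singularities are ordinary nodes, then \(S\) and \(T\) do not both vanish.

Write \(E=\{F_{a,b}=0\}\subset\PP^2\), and let
\[
O=\{F\in V\mid S(F)=a,\ T(F)=b\}.
\]
The center \(\mu_3\) of \(\mathrm{SL}_3\) acts trivially on \(V\). Thus \(F\circ g\in V\) is well defined for \(g\in\mathrm{PGL}_3=\mathrm{SL}_3/\mu_3\). A translation of \(E\) extends to \(\PP^2\) exactly when it preserves \(\mathcal O_E(1)\), that is, when it is a translation by a point of \(E[3]\). We regard \(E[3]\) as a subgroup of \(\mathrm{PGL}_3\) in this way. The next lemma is standard.

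\begin{Lem}\label{orbit}
The map \(g\mapsto F_{a,b}\circ g\) induces a bijection \(E[3]\backslash\mathrm{PGL}_3\to O\).
\end{Lem}

\begin{proof}
Any \(F\in O\) is smooth, so \(F\circ h=F_{a',b'}\) for some \(h\in\mathrm{GL}_3\) and some \(a',b'\). The matrix \(\operatorname{diag}(1,u,u^{-2})\) has determinant \(u^{-1}\) and preserves the set of forms \(F_{a',b'}\). Hence we may assume that \(\det h=1\). Then \(a'=S(F)=a\) and \(b'=T(F)=b\), which proves surjectivity.

If \(h\in\mathrm{SL}_3\) preserves \(E\), then \(F_{a,b}\circ h=cF_{a,b}\) for some \(c\in\C^*\). By the residue formula, \(h\) multiplies the holomorphic one-form of \(E\) by \(c^{-1}\). So \(c=1\) if and only if \(h|_E\) is a translation. The stabilizer of \(F_{a,b}\) in \(\mathrm{PGL}_3\) is therefore \(E[3]\).
\end{proof}

\begin{Prop}\label{eight}
We have \(\irr(E^8)\le24\) and \(\irr(E^7)\le24\).
\end{Prop}

\begin{proof}
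Let \(Y\cong(\PP^2)^4\) be the variety of tuples \(p=(p_1,\dots,p_8)\) of points of \(\PP^2\) in which \(p_1,\dots,p_4\) is the standard projective frame. Let \(U\subset E^8\) be the open set of tuples \((P_1,\dots,P_8)\) such that \(P_1,\dots,P_4\) is a projective frame. Moving this frame to the standard one defines a morphism
\[
\psi\colon U\longrightarrow Y.
\]
It is invariant under the diagonal action of \(E[3]\). For every \(n\), the isogeny
\begin{equation}\label{isogeny}
E^n\longrightarrow E^n,\qquad (P_1,\dots,P_n)\longmapsto(3P_1,\,P_2-P_1,\,\dots,\,P_n-P_1)
\end{equation}
has the diagonal copy of \(E[3]\) as its kernel. So \(E^n/E[3]\cong E^n\), and \(\psi\) descends to a rational map
\[
\phi\colon E^8\cong E^8/E[3]\dashrightarrow Y.
\]

For \(p\in Y\), let \(\Pi_p\subset V\) be the space of forms vanishing at \(p_1,\dots,p_8\). The points of \(\psi^{-1}(p)\) are the tuples \((gp_1,\dots,gp_8)\) with \(g\in\mathrm{PGL}_3\) and \(F_{a,b}\circ g\in\Pi_p\), and the tuple determines \(g\). Lemma~\ref{orbit} gives a bijection
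\begin{equation}\label{fiber}
\psi^{-1}(p)/E[3]\ \longleftrightarrow\ \Pi_p\cap O.
\end{equation}
Call \(p\) \emph{good} if \(\dim\Pi_p=2\) and \(S,T\) have no common zero on \(\Pi_p\setminus\{0\}\). This is an open condition. For good \(p\), the morphism \((S,T)\colon\Pi_p\to\C^2\) is finite and surjective of degree \(4\cdot6\). The set \eqref{fiber} is then nonempty and has at most \(24\) points.

To find a good tuple, we use the Hesse pencil, spanned by \(x^3+y^3+z^3\) and \(xyz\). Its members are smooth cubics and triangles, so \(S\) and \(T\) have no common zero on it. By the Cayley--Bacharach theorem, every cubic through eight of its nine base points belongs to the pencil. The base points and their collinear triples form the affine plane \(\mathbb F_3^2\). Take for \(p_1,\dots,p_5\) the points labeled
\[
(0,0),\quad(1,0),\quad(0,1),\quad(1,1),\quad(2,0),
\]
and for \(p_6,p_7,p_8\) any three of the others. No three of the first four points are collinear. After a projective transformation, we obtain a good point of \(Y\). Thus a general \(p\in Y\) is good, and \(\phi\) is dominant of degree at most \(24\).

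In the good tuple just constructed, \(p_5\) lies on the line through \(p_1\) and \(p_2\). Let \(Y'\cong\PP^1\times(\PP^2)^3\) be the subvariety of \(Y\) defined by this condition. A general \(p\in Y'\) is then good, and its points are distinct. Three distinct points of \(E\) are collinear exactly when their sum is zero, so \(\psi^{-1}(p)\) is contained in
\[
H=\{(P_1,\dots,P_8)\in E^8\mid P_1+P_2+P_5=0\}.
\]
Conversely, \(\psi(H\cap U)\subset Y'\). The subvariety \(H\) is stable under \(E[3]\), and \eqref{fiber} shows that \(H/E[3]\dashrightarrow Y'\) is dominant of degree at most \(24\). Forgetting \(P_5\) and using \eqref{isogeny}, we get \(H/E[3]\cong E^7/E[3]\cong E^7\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have \(\irr(E)=2\), and \(\irr(E^2)=3\) by \cite{Lee}. Together with \eqref{submult} and Propositions~\ref{four} and~\ref{eight}, this gives the following bounds:
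\[
\begin{array}{c|cccccccc}
n&1&2&3&4&5&6&7&8\\ \hline
\irr(E^n)\le&2&3&6&8&16&24&24&24
\end{array}
\]
For arbitrary \(n\), write \(E^n\) as a product of \(\lceil n/8\rceil\) powers with exponents at most \(8\), and apply \eqref{submult}.
\end{proof}

\begin{Rem}
(1) The map \(\phi\) is defined over \(\mathbb Q(a,b)\). So the bound \(24\) holds over any subfield of \(\C\) over which \(E\) is defined.

(2) The involution \(-1\) of \(E\) extends to \(\PP^2\). Hence \(\phi\) factors through the Kummer variety, and \(\irr(E^8/\{\pm1\})\le12\).

(3) Suppose that \(E_1,\dots,E_n\) have the same endomorphism ring \(\mathcal O\ne\Z\). Then \(E_i\cong\C/I_i\) for invertible ideals \(I_i\) of \(\mathcal O\), and \(\bigoplus I_i\cong\mathcal O^{n-1}\oplus I_1\cdots I_n\). Therefore \(\irr(E_1\times\dots\times E_n)\le2\cdot24^{\lceil(n-1)/8\rceil}\), even if the factors are pairwise non-isomorphic.
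\end{Rem}

We turn to Theorem~\ref{optimal}. Its proof adapts the familiar construction of pluricanonical forms on \(M_{1,n}\) from cusp forms; for the Kodaira dimension of these spaces, see \cite{BF}.

\begin{Prop}\label{ruling}
Let \(\Phi\) be as in Theorem~\ref{optimal}, with \(n\ge5\), and let \(J\) be the degree of \(j\) on a general fiber. Then \((10-n)J\ge24\). If \(n=7\), the inequality is strict.
\end{Prop}

\begin{proof}
Pass to a smooth projective model of \(M_{1,n+1}\) on which \(\Phi\) and \(j\) are morphisms. The preimage of a small ball \(\mathbb B\) around a general point of \(\PP^n\) is isomorphic to \(\mathbb B\times\PP^1\). Outside finitely many disjoint sections of \(\mathbb B\times\PP^1\to\mathbb B\), it carries a smooth family of elliptic curves with \(n\) marked points besides the origin. Locally, write the curves as \(\C/(\Z+\Z\tau)\) and the marked points as \(z_1,\dots,z_n\). Put
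\[
\Theta=d\tau\wedge dz_1\wedge\dots\wedge dz_n,\qquad
\Omega=\Delta(\tau)^{n+2}\,\Theta^{\otimes12},
\]
where \(\Delta\) is the cusp form of weight \(12\). The form \(\Theta\) is nonzero, since \(\tau,z_1,\dots,z_n\) are coordinates at a general point of \(M_{1,n+1}\). It is unchanged if we add \(\alpha+\beta\tau\) to some \(z_i\), for constants \(\alpha,\beta\). Under \(\mathrm{SL}_2(\Z)\), it transforms with weight \(-n-2\). Hence \(\Omega\) is a well-defined nonzero holomorphic \(12\)-canonical form outside the removed sections. We estimate its order along one of these sections, \(D=\{u=0\}\).

Suppose first that \(j\) has a pole of order \(m\ge1\) along \(D\). After a base change \(u=v^e\) with \(e\in\{1,2\}\), the family becomes a Tate curve \(\C^*/q^{\Z}\). Near a general point of \(v=0\), the functions \(q=\exp(2\pi\sqrt{-1}\,\tau)\) and \(w_i=\exp(2\pi\sqrt{-1}\,z_i)\) are powers of \(v\) times units. So \(\Theta\), which is a constant multiple of \(d\log q\wedge d\log w_1\wedge\dots\wedge d\log w_n\), has at most a logarithmic pole. Now \(du/u=e\,dv/v\), and \(\Delta\) is a unit times \(u^m\). Therefore
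\[
\operatorname{ord}_D\Omega\ge(n+2)m-12\ge(n-10)m.
\]

Suppose next that \(j\) is regular along \(D\). Let \(e\in\{1,2,3,4,6\}\) be the order of the local monodromy. After the base change \(u=v^e\), the family and its marked points extend smoothly across a general point of \(v=0\). If \(e=1\), then \(\operatorname{ord}_D\Omega\ge0\). If \(e>1\), the deck transformation acts on the fibers over \(v=0\) by a group automorphism of order \(e\). It fixes the marked points of these fibers, so they are torsion points. Subtracting suitable terms \(\alpha+\beta\tau\) with \(\alpha,\beta\in\mathbb Q\), we may assume that all \(z_i\) vanish along \(v=0\). If \(e>2\), then in addition \(\tau\) is constant along \(v=0\).

The wedge product of the differentials of \(r\) functions divisible by \(v\) is divisible by \(v^{r-1}\). Thus \(\Theta\) is divisible by \(v^{n-1}\) if \(e=2\), and by \(v^n\) if \(e>2\). Since \(du=ev^{e-1}dv\) and \(e\le6\), we get \(\operatorname{ord}_D\Omega\ge0\). This inequality is strict if \(e>1\) and \(n\ge6\).

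It follows that \(\Omega\) is meromorphic on \(\mathbb B\times\PP^1\). The \(12\)-canonical bundle has degree \(-24\) on a fiber \(\PP^1\), and the pole orders \(m\) add up to \(J\). Restricting \(\Omega\) to a general fiber, we obtain \(-24\ge(n-10)J\).

If \(n=7\) and equality holds, then \(J=8\), and \(e=1\) wherever \(j\) is regular. All singular fibers of the relatively minimal elliptic surface over our \(\PP^1\) are then of type \(I_m\) or \(I_m^*\) with \(m\ge1\). Its Euler number is therefore congruent to \(J=8\) modulo \(6\). This is impossible, since the Euler number is divisible by \(12\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
For general \(E\), the map \(E^n\dashrightarrow M_{1,n+1}\) has degree \(2\) onto the locus \(j=j(E)\). Hence \(d=2J\). If \(n\le4\), then \eqref{lower} gives \(d\ge n+1>24^{n/8}\). If \(n\ge5\), then Proposition~\ref{ruling} gives \(n\le9\), together with the following bounds:
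\[
\begin{array}{c|ccccc}
n&5&6&7&8&9\\ \hline
d\ge&10&12&18&24&48\\
24^{n/8}&7.2\ldots&10.8\ldots&16.1\ldots&24&35.7\ldots
\end{array}
\]
This proves the inequality, and shows that it is strict for \(n\ne8\).

Let \(n=8\). Given \((E;0,z_1,\dots,z_8)\), embed \(E\) in \(\PP^2\) by the linear system \(|2(0)+(-z_1)|\), and take the projective equivalence class of the points \(0,z_2,\dots,z_8\). This defines a rational map \(M_{1,9}\dashrightarrow Y\). By \eqref{isogeny}, its restriction to \(E^8\) is the map \(\phi\) of Proposition~\ref{eight}. A general cubic through \(p_1,\dots,p_8\), with origin \(p_1\), determines \(z_1,\dots,z_8\). So the fiber over a general \(p\) is birational to the pencil \(\PP(\Pi_p)\), and \(j\) is nonconstant on it because \(p\) is good. Composing with a birational map \(Y\dashrightarrow\PP^8\), we obtain a map \(\Phi\) with \(d\le24\), and hence with \(d=24\).
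\end{proof}

Finally, we show that finite group quotients cannot give Theorem~\ref{main} for a general curve.

\begin{Prop}
Suppose that \(E\) has no complex multiplication. Then every Galois dominant rational map \(E^n\dashrightarrow\PP^n\) has degree at least \(2^n\). In particular, the maps of Propositions~\ref{four} and~\ref{eight} are not Galois.
\end{Prop}

\begin{proof}
Birational automorphisms of an abelian variety are biregular, so the Galois group \(\Gamma\) acts on \(E^n\). Since \(\operatorname{End}(E)=\Z\), it acts on \(W=H^0(E^n,\Omega^1)\) by integer matrices of finite order. Their real eigenvalues are \(\pm1\), and the others occur in conjugate pairs. Thus \(\det(1+g^*)\ge0\) for all \(g\in\Gamma\). The quotient is rational, so \(\bigwedge^pW\) has no nonzero \(\Gamma\)-invariant element for \(p>0\). Keeping only the term \(g=1\) in the last sum below, we get
\[
1=\sum_{p=0}^n\dim\Bigl(\bigwedge\nolimits^pW\Bigr)^{\Gamma}
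=\frac1{|\Gamma|}\sum_{g\in\Gamma}\det(1+g^*)\ge\frac{2^n}{|\Gamma|}.\qedhere
\]
\end{proof}

\end{document}
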